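\documentclass[twocolumn,aps,pra]{revtex4-1}
\usepackage{amsmath,amssymb}

\begin{document}

\title{The Tail Law for Topological Resonances on Networks (Graphs)}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the statistics of the narrowest resonances of an open quantum graph with Neumann matching conditions and rationally independent bond lengths. Let $C$ be the girth, $L$ the smallest number of vertices that cut off a cycle from the leads, and $d=\min(L,C-1)$. We prove that the density of resonances narrower than $\varepsilon$ is asymptotically proportional to $\varepsilon^{d/2}\ln^m(1/\varepsilon)$, and the probability of an intensity above $\alpha$ to $\alpha^{-1-d/2}\ln^m\alpha$, with the same integer $m\ge0$. The proof covers every simple graph whose vertices without leads have degree at least three. It establishes the exponent conjectured by Gnutzmann, Schanz and Smilansky and supplies the upper bound left open by Colin de Verdi\`ere and Truc. The logarithm cannot be dropped. We show that it occurs for the tetrahedron with two leads, which disproves the conjectured pure power law.
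\end{abstract}

\maketitle

The longest-lived states of an open wave system govern its late decay and its largest internal fields. Such states are rare, and the law by which they become rarer with growing lifetime identifies the trapping mechanism. For chaotic scattering, random-matrix theory gives a power law fixed by the number of open channels \cite{FS}. For localized waves the exponent is universal \cite{TC}.

Open networks (quantum graphs) \cite{KS,BG26} trap waves in a further way. A cycle with commensurate bonds carries exact bound states \cite{SK}, which become narrow resonances when the lengths are detuned \cite{EL,LZ}. This has been observed with microwaves \cite{exp}. Gnutzmann, Schanz and Smilansky \cite{GSS} called these resonances topological. They conjectured that the probability of a mean intensity above $\alpha$ decays as $\alpha^{-\mu}$, with
\begin{equation}\label{mu}
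\mu=1+\frac d2,\qquad d=\min(L,C-1).
\end{equation}
Here $C$ is the girth and $L$ is an effective number of channels, defined below. Their evidence was numerical, together with a perturbative treatment of one cycle that bounds the tail from below.

The closest rigorous work is by Colin de Verdi\`ere and Truc \cite{CT}. They bounded the density $N(\varepsilon)$ of resonances narrower than $\varepsilon$ from below by a multiple of $\varepsilon^{d(G)/2}$. Here $d(G)+1$ is the codimension of the set of bond phases that carry a unique bound state. They proved $d(G)\le C-1$, and bounded or computed $d(G)$ in terms of the leads for special graphs. They conjectured $N\sim c\,\varepsilon^{d(G)/2}$ with $d(G)=\min(n_0,C-1)$, where $n_0$ counts the vertices with leads, and named the upper bound as the main open question. An upper bound has to control all trapped waves, including those whose amplitude drops in several stages on the way out.

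This letter proves \eqref{mu} and finds the asymptotic form of both tails. We first illustrate the result and then state it precisely. The proof follows, and we end with the origin of the logarithms and the cases that remain open.

\emph{Illustrations:} For the tetrahedron ($C=3$) and the cube ($C=4$) one has $d=\min(n_0,C-1)$, so our result proves the exponents seen in the simulations of Ref.~\cite{GSS}. Equal exponents can nevertheless hide different tails. With leads at all four vertices, the tetrahedron has a tail proportional to $\alpha^{-2}$. With leads at two vertices, its tail is at least of order
\begin{equation}\label{tet}
\alpha^{-2}\ln\alpha .
\end{equation}
Next, join a tetrahedron without leads by a single bond to one with leads at all vertices. Then $L=1$ and $\mu=3/2$, although $\min(n_0,C-1)=2$. Thus the conjecture of Ref.~\cite{CT} needs correction both in its form and in its exponent.

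\emph{Quantum graphs and the main statement:} We consider a finite connected graph with $B$ bonds, at least one lead, at least one cycle and no loops. Every vertex without a lead has degree at least three. This excludes dangling bonds, as in Ref.~\cite{GSS}, and dummy vertices of degree two. Multiple bonds are allowed unless they are \emph{separating}, that is, unless deleting all the parallel bonds between the two vertices disconnects the graph. The wave solves $\psi''+k^2\psi=0$ on each edge. At each vertex it is continuous and its outward derivatives add up to zero. The lengths $\ell_b$ are rationally independent.

A subgraph $H$ is a set of bonds together with their ends. A vertex of $H$ belongs to the boundary $\partial H$ if it carries a lead or a bond outside $H$. Otherwise it is \emph{interior}. Following Ref.~\cite{GSS}, $L$ is the minimum of $|\partial H|$ over connected subgraphs that contain a cycle.

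The $2B$ bond amplitudes $a$ produced by incoming lead amplitudes $a^{\rm in}$ obey \cite{KS}
\begin{equation}
a=Ua+\sigma_{\mathcal{BL}}a^{\rm in},\qquad U(\theta)=\sigma e^{i\theta},\quad\theta=k\ell .
\end{equation}
As matrices, $\theta$ and $\ell$ are diagonal and list each bond twice. The bonds emit $\sigma_{\mathcal{LB}}e^{i\theta}a$ into the leads. Flux conservation reads $\sigma\sigma^\dagger+\sigma_{\mathcal{BL}}\sigma_{\mathcal{BL}}^\dagger=\sigma^\dagger\sigma+\sigma_{\mathcal{LB}}^\dagger\sigma_{\mathcal{LB}}=1$.

The resonances $k_j=\kappa_j-i\gamma_j$, with $\gamma_j\ge0$, are the zeros of $f(k)=\det[1-U(k\ell)]$, counted with multiplicity. The mean intensity $\alpha(k)$ is $|a|^2/B$ for a unit wave in one lead, averaged over the leads. Put
\begin{align}
N(\varepsilon)&=\lim_{K\to\infty}\tfrac1K\,\#\{j:0\le\kappa_j\le K,\ \gamma_j\le\varepsilon\},\\
I(\alpha)&=\lim_{K\to\infty}\tfrac1K\,\big|\{k\in[0,K]:\alpha(k)>\alpha\}\big| .
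\end{align}

Our main statement is the following. \emph{These limits exist, and there are $c_1,c_2>0$ and an integer $m\ge0$ such that, with $d$ given by \eqref{mu},}
\begin{equation}\label{main}
\begin{aligned}
N(\varepsilon)&\sim c_1\,\varepsilon^{d/2}\ln^m(1/\varepsilon)&&(\varepsilon\to0),\\
I(\alpha)&\sim c_2\,\alpha^{-1-d/2}\ln^m\alpha&&(\alpha\to\infty).
\end{aligned}
\end{equation}
\emph{Neither $m$ nor $c_2$ depends on the lengths. One has $m=0$ if every vertex carries a lead, and $m\ge1$ for the tetrahedron with leads at two vertices.}

The sign $\sim$ means that the ratio tends to one. We write $\lesssim$ for an inequality up to a constant that depends only on the metric graph, and $\asymp$ if it holds in both directions. The letters $c,c'$ denote positive constants of this kind.

\emph{From intensities to widths:} We first show that \eqref{main} follows from
\begin{equation}\label{bounds}
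\varepsilon^{d/2}\lesssim N(\varepsilon)\lesssim\varepsilon^{d/2}\ln^{c}(1/\varepsilon).
\end{equation}
Weighting each bond by its length gives $\alpha(k)\asymp\tau(k)$, where the delay time is
\begin{align}
\tau&={\rm tr}\big[\ell(1-U)^{-1}(1-UU^\dagger)(1-U^\dagger)^{-1}\big]\nonumber\\
&={\rm tr}\,\ell-2\,{\rm Im}\,(f'/f).
\end{align}
The function $f$ is bounded on horizontal strips and tends to one uniformly as ${\rm Im}\,k\to\infty$. By Jensen's formula, unit discs centred on the real axis contain a bounded number of resonances. The companion estimate for $f'/f$ \cite{Tit} gives
\begin{equation}
\tau(k)=\sum_{|k_j-k|\le1}\frac{2\gamma_j}{(k-\kappa_j)^2+\gamma_j^2}+O(1).
\end{equation}
A term can exceed $2/\varepsilon$ only if $|k-k_j|\le\varepsilon$. A term with $\varepsilon/2<\gamma_j\le\varepsilon$ is at least $1/\varepsilon$ on an interval of length $\varepsilon$. For small $\varepsilon$ it follows that
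\begin{equation}\label{IN}
\begin{gathered}
I(c/\varepsilon)\lesssim\varepsilon N(\varepsilon),\\
I(c'/\varepsilon)\gtrsim\varepsilon\,[N(\varepsilon)-N(\varepsilon/2)] .
\end{gathered}
\end{equation}

The line $\theta=k\ell$ is equidistributed on the torus of bond phases \cite{BG}. Hence $I$ is the normalized volume of the semialgebraic set on which the intensity exceeds $\alpha$, and this set does not involve the lengths. Likewise $N$ is the torus average of the number of zeros of $z\mapsto\det[1-U(\theta+z\ell)]$ in the box $0\le{\rm Re}\,z<1$, $-\varepsilon\le{\rm Im}\,z\le0$. That number is a bounded subanalytic function of $(\theta,\varepsilon)$. Both integrands are Riemann integrable, so the limits exist.

The volume of a globally subanalytic family of sets is a polynomial in subanalytic functions of the parameter and their logarithms \cite{CLR}. By Puiseux expansion, each of $N(\varepsilon)$ and $I(1/\varepsilon)$ therefore either vanishes for small $\varepsilon$ or is asymptotic to some $c\,\varepsilon^r\ln^m(1/\varepsilon)$ with an integer $m\ge0$. For $N$, the bounds \eqref{bounds} force $r=d/2>0$. Then \eqref{IN} gives $I(1/\varepsilon)\asymp\varepsilon N(\varepsilon)$, and \eqref{main} follows.

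To prove \eqref{bounds} we measure how nearly $\theta$ supports a bound state. Describe a wave by its values $\psi$ and outward derivatives $p$ at all bond ends. Let $\mathcal S_\theta\subset\mathbb R^{4B}$ consist of the data of solutions of $\psi''+\psi=0$ on separate bonds of lengths $\theta_b$. Let $\Lambda$ consist of the data that are continuous and have $\sum p=0$ at each vertex. Let $\Lambda_0\subset\Lambda$ consist of those with $\psi=0$ at all vertices with leads. Bound states are the elements of $\mathcal S_\theta\cap\Lambda_0$.

Let $s(\theta)$ be the sine of the smallest angle between $\mathcal S_\theta$ and $\Lambda_0$, and $V(\delta)={\rm vol}\{\theta:s\le\delta\}$. In terms of the end data, the equations $(1-U)a=0$ and $\sigma_{\mathcal{LB}}e^{i\theta}a=0$ have constant coefficients and define the complexification of $\Lambda_0$. Thus
\begin{equation}\label{s}
s(\theta)\asymp\min_{|a|=1}\big(|(1-U)a|+|\sigma_{\mathcal{LB}}e^{i\theta}a|\big).
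\end{equation}
A unit null vector of $1-U(\theta-i\gamma\ell)$ with $0\le\gamma\le1$ obeys
\begin{equation}\label{flux}
|\sigma_{\mathcal{LB}}e^{i\theta+\gamma\ell}a|^2=a^\dagger(e^{2\gamma\ell}-1)a\asymp\gamma .
\end{equation}
So a resonance with $\gamma_j\le\delta^2$ makes $s(k\ell)\lesssim\delta$ for $|k-\kappa_j|\le\delta$. These intervals have bounded overlap, whence
\begin{equation}\label{NV}
N(\delta^2)\lesssim V(c\delta)/\delta .
\end{equation}

\emph{The upper bound:} Put $X=1/\delta$, and write $\lessapprox$ for an inequality up to a constant times a power of $\ln X$. By \eqref{NV} we have to show $V(\delta)\lessapprox X^{-d-1}$. The idea is to integrate over the waves instead of the phases, because the integrand then factorizes over the vertices.

If $s(\theta)\le\delta$, some $x_0\in\Lambda_0$ of norm $X$ lies within distance one of $\mathcal S_\theta$. The points $x\in\Lambda$ within distance one of the segment $[x_0,2x_0]$ fill a volume $\gtrsim X$. Hence $XV(\delta)$ is at most a constant times the volume of all pairs $(\theta,x)$ with $x\in\Lambda$, $|x|\asymp X$, ${\rm dist}(x,\mathcal S_\theta)\le3$, and $|\psi_v|\le1$ at the vertices with leads.

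Propagation along $b$ rotates $(\psi,\psi')$ by the angle $\theta_b$. For such a pair, the radii $r_{vb}=(\psi_v^2+p_{vb}^2)^{1/2}$ at the two ends of $b$ therefore lie within a constant $c_0$ of a common integer $n_b\ge1$. Given $x$, the angle $\theta_b$ is confined to a set of measure $\lesssim1/n_b$.

Let $\Omega_v(n)$ be the volume of the data $(\psi_v,p_{vb})$ at $v$ with $\sum_bp_{vb}=0$ and $|r_{vb}-n_b|\le c_0$, and with $|\psi_v|\le1$ if $v$ has a lead. Group the $n_b$ into dyadic ranges $R_b\le n_b<2R_b$. Then
\begin{equation}\label{net}
XV(\delta)\lesssim\sum_R\sum_n\prod_vT_v(n),\quad T_v=\Omega_v\prod_{b\ni v}R_b^{-1/2}.
\end{equation}
There are $O(\ln^BX)$ choices of the scales $R$, all with $\max R_b\asymp X$. It suffices to treat one of them.

Order the vertices. View $T_v$ as a matrix whose column index collects the $n_b$ on bonds to earlier vertices, and whose row index collects those on bonds to later ones. The sum over $n$ applies these matrices in turn, each tensored with an identity. It is therefore at most $\prod_v\|T_v\|$, an operator form of the generalized Cauchy--Schwarz inequality (compare Ref.~\cite{Fin}).

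Put $\rho_v=1$ if $v$ has a lead, and $\rho_v=\min_{b\ni v}R_b$ otherwise. Let $R_v^-$ be the maximum of $\rho_v$ and the scales of the bonds to earlier vertices. Define $R_v^+$ likewise for later vertices. We prove below the vertex estimate
\begin{equation}\label{vertex}
\|T_v\|\lessapprox\rho_v\,(R_v^-R_v^+)^{-1/2}.
\end{equation}

The product of these factors has a topological meaning. For $t\ge1$ let $H_t$ consist of the bonds with $R_b>t$. Then $v\in\partial H_t$ exactly when $\rho_v\le t<\max_{b\ni v}R_b$. Call a vertex \emph{extreme} in $H$ if its neighbours in $H$ all precede it or all follow it. Let $\chi(H)$ count the vertices of $\partial H$, giving the extreme ones weight $1/2$. Writing $\ln(R_v^\pm/\rho_v)$ as an integral of $dt/t$ yields
\begin{equation}\label{coarea}
\prod_v\frac{\rho_v}{\sqrt{R_v^-R_v^+}}=\exp\Big[-\int_1^\infty\chi(H_t)\frac{dt}t\Big].
\end{equation}

If $R$ contributes to \eqref{net}, the largest scale at each vertex is comparable to the second largest, because $\sum p=0$ and $|\psi_v|\le\min_b r_{vb}$. At a vertex with only one bond the scale is $O(1)$. Outside a set of $t$ of bounded measure $dt/t$, the subgraph $H_t$ is therefore \emph{leafless}: none of its vertices has exactly one bond in $H_t$. Our second ingredient is combinatorial.

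($*$) \emph{For any nested family of nonempty leafless subgraphs there is one order of the vertices in which every member has $\chi\ge d$.}

In this order \eqref{coarea} is $\lesssim X^{-d}$, and \eqref{net} gives $V(\delta)\lessapprox X^{-d-1}$. It remains to prove \eqref{vertex} and ($*$).

\emph{The vertex estimate:} We drop the index $v$ and note that $|\psi|\lesssim\rho$.

Suppose first that $R^-$ and $R^+$ both exceed a large constant times $\rho$, and that they are attained on the bonds $1$ and $2$. Fix $\psi$. The condition $|r_b-n_b|\le c_0$ confines $p_b$ to a set whose length $\lambda_b(n_b)$ satisfies
\[
\lambda_b^2\lesssim\frac{R_b}{1+\big|n_b-|\psi|\big|},\qquad\sum_{n_b}\lambda_b^2\lessapprox R_b .
\]
For $b=1,2$ these sets have bounded length, and bounded overlap as $n_b$ varies. Fixing the other $p_b$ fixes $p_1+p_2$. The length then available to $p_1$, as a matrix in $(n_1,n_2)$, has bounded row and column sums and hence bounded norm.

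So $\Omega$ at fixed $\psi$ consists of blocks of norm $\lesssim\prod_{b>2}\lambda_b(n_b)$. The squared norm of a block matrix is at most the sum of the squared norms of its blocks, which here is $\lessapprox\prod_{b>2}R_b$. Integration over $\psi$ gives \eqref{vertex}.

In the remaining case the right side of \eqref{vertex} is $\asymp(\rho/R_*)^{1/2}$, where $R_*=\max_bR_b$. We use the Hilbert--Schmidt norm and show
\begin{equation}\label{HS}
\sum_n\Omega(n)^2\lessapprox\frac{\rho}{R_*}\prod_bR_b .
\end{equation}
Up to a constant, the left side is at most the volume of the pairs $(\psi,p),(\psi',p')$ in the given ranges whose radii agree up to $O(1)$. At a vertex with a lead, $|p_b'|=|p_b|+O(1)$. There $p$ fills a volume $\lesssim\prod R_b/R_*$ and the other variables a volume $O(1)$, which proves \eqref{HS}.

At a vertex without a lead put $u=p+p'$, $w=p-p'$ and $h=\psi'^2-\psi^2$. Then $|u_b|,|w_b|\lesssim R_b$ and
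\begin{equation}\label{uw}
\sum_bu_b=\sum_bw_b=0,\qquad u_bw_b=h+O(R_b).
\end{equation}
Divide the $u$-space into dyadic cells $A_b\le\max(1,|u_b|)<2A_b$. Their number is $\lessapprox1$, and a cell has volume $\lesssim Z=\prod A_b/A_{\max}$. We may assume
\begin{equation}\label{ratio}
A_{\min}/A_{\max}\lesssim\rho/R_* .
\end{equation}
This is trivial if $R_*\lesssim\rho$. Otherwise $|p|\asymp R_*$, and the symmetry $p'\to-p'$ lets us assume $|u|\asymp R_*$, while $A_{\min}\lesssim\rho$.

Given $u$ and $h$, each $w_b$ lies in an interval of length $\lesssim\omega_b=R_b/A_b$, where $\omega_b\gtrsim1$. So $w$ fills a volume $\lesssim\prod\omega_b/\omega_*$, with $\omega_*=\max\omega_b$. For $\eta\gtrsim1$, the pairs $(\psi,\psi')$ with $|h|\lesssim\eta$ fill an area $\lessapprox\eta$. In view of \eqref{ratio}, it is enough to find a bound $|h|\lesssim\eta(u)$, with $\eta\gtrsim1$, such that
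\begin{equation}\label{eta}
\int_{\rm cell}\eta\,du\lessapprox\omega_*A_{\min}Z .
\end{equation}

If some $A_b=1$, then \eqref{uw} gives $|h|\lesssim R_b=\omega_b$, and $\eta=\omega_*$ will do. Otherwise we sum $w_b=h/u_b+O(\omega_b)$ over $b$ and use $|h|\lesssim X^2$. This allows
\[
\eta=\frac{\omega_*}{|g(u)|+X^{-2}},\qquad g(u)=\sum_b\frac1{u_b}.
\]
Now \eqref{eta} follows by a dyadic summation from
\begin{equation}\label{sub}
{\rm vol}\{u\in{\rm cell}:|g|\le t/A_{\min}\}\lesssim Z\,t\ln(2/t)
\end{equation}
for $0<t\le1$.

To prove \eqref{sub}, note that $g$ is rational of bounded degree, so it has a bounded number of intervals of monotonicity on any line. If $A_{\max}\ge4A_{\min}$, vary the smallest coordinate at the expense of the largest. The derivative of $g$ then has modulus $\gtrsim A_{\min}^{-2}$. This confines the smallest coordinate to a length $\lesssim tA_{\min}$, as required.

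If all $A_b$ are comparable, rescale them to order one. Since the degree is at least three, we can fix all coordinates except $u_1,u_2,u_3$, whose sum is then a constant $S$. On this plane $|\nabla g|\asymp\max_{i,j\le3}\big||u_i|-|u_j|\big|$. So $|\nabla g|\le\xi$ implies
\[
u_i=\frac{\epsilon_iS}{\epsilon_1+\epsilon_2+\epsilon_3}+O(\xi)
\]
for some signs $\epsilon_i$, whose sum cannot vanish. The set $|\nabla g|\le\xi$ is thus covered by boundedly many discs of radius $O(\xi)$. Where $|\nabla g|\asymp\xi$, integration along the direction of the larger partial derivative shows that $|g|\le t$ holds on an area $\lesssim\xi\cdot t/\xi=t$. Sum over dyadic $\xi\ge\sqrt t$ and add the area $O(t)$ on which the gradient is smaller. This proves \eqref{sub}, and with it \eqref{vertex}.

\emph{Ordering the vertices:} The proof of ($*$) adapts the $st$-numberings of graph theory \cite{LEC} to a nested family.

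Start from the empty subgraph and refine the family so that each step adds one of two things: a path with distinct old ends and new inner vertices, or a cycle with at most one old vertex. To find such a step, take a missing bond of the next member. Prolong it in both directions within that member, until both ends reach old vertices or the walk meets itself. All intermediate subgraphs are leafless, so all have $|\partial H|\ge L$.

At each step we insert the new vertices into the existing order. A vertex that is interior, or not extreme, keeps that property in all later members.

The inner vertices of a path are inserted monotonically between its ends, so they are never extreme. For a cycle $\mathcal C$, let $y$ be its old vertex. If there is none, let $y$ be the vertex of $\mathcal C$ that first becomes interior along the family. Let $\mathcal C'$ be the set of the other vertices of $\mathcal C$, and let $z\in\mathcal C'$ be the first of them to become interior. Ties, including those between vertices that never become interior, are broken arbitrarily. Insert the new vertices so that both arcs of $\mathcal C$ run monotonically from $y$ to $z$.

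Call $\mathcal C$ \emph{critical} if $|\mathcal C|=C=L+1$ and the present or a later member has boundary exactly $\mathcal C'$. Critical cycles need a different rule, so assume for the moment that there are none.

If a member $H$ has no extreme boundary vertex, then $\chi(H)=|\partial H|\ge L$. Otherwise such a vertex was inserted as the $y$ or $z$ of a cycle. The choice of $y$ and $z$ then implies $\mathcal C'\subset\partial H$, and $\mathcal C'$ contributes at least $|\mathcal C|-3/2$ to $\chi(H)$. This is at least $d$ if $|\mathcal C|>C$ or $L\le C-2$. In the other cases $H$ has a further boundary vertex, either because $L\ge C$ or because $\mathcal C$ is not critical. That vertex raises $\chi(H)$ to at least $C-1$.

When a critical cycle is reached, let $H^*$ be the first member from that step on with boundary $\mathcal C'$. We claim that some $z\in\mathcal C'$ has a neighbour $z'\notin\mathcal C$ in $H^*$. Suppose not, and let $Y$ be the set of vertices reachable from $y$ without touching $\mathcal C'$. They are all interior in $H^*$, and the only bonds leaving $Y$ join $y$ to $\mathcal C'$. For $C=2$ these form a separating multiple bond, which is excluded. For $C\ge3$ there are exactly two of them, since $\mathcal C$ is a shortest cycle. The vertex $y$ then has a third bond, and all other vertices of $Y$ have degree at least three within $Y$. So $Y$ spans a connected subgraph with a cycle and with boundary $\{y\}$. This contradicts $L=C-1\ge2$.

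We now take all steps up to $H^*$ at once. Insert the new vertices outside $\mathcal C'$ anywhere. Then insert $\mathcal C'$ between $y$ and $z'$, with both arcs running monotonically from $y$ to this $z$. No boundary vertex of $H^*$ is extreme, so no vertex of $H^*$ is an extreme boundary vertex from then on. Each skipped member has $\mathcal C'$ and at least one more vertex in its boundary, so it has $\chi\ge C-1$. The construction resumes from $H^*$, and the previous argument applies to all other members. This proves ($*$) and the upper bound in \eqref{bounds}.

\emph{The lower bound:} We use the local argument of Ref.~\cite{CT}, extended from exact to approximate bound states. Suppose $\theta_0$ carries exactly one bound state, with unit amplitude vector $a_0$. By \eqref{flux} it spans the kernel of $1-U(\theta_0)$. Since $U$ is a contraction, $U^\dagger a_0=a_0$ and the eigenvalue one is algebraically simple. It continues to an analytic eigenvalue $\zeta(\theta)$, whose derivative along $\ell$ at $\theta_0$ is $i\,a_0^\dagger\ell a_0\ne0$.

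Let $\theta$ lie in a small neighbourhood $\mathcal U$ of $\theta_0$, with $s(\theta)<\delta$. Then $\zeta(\theta)=1+O(\delta)$, and the minimizer in \eqref{s} is within $O(\delta)$ of an eigenvector for $\zeta$. Hence $\zeta(\theta+z\ell)=1$ for some complex $z=O(\delta)$, and \eqref{flux} gives ${\rm Im}\,z=O(\delta^2)$. So whenever $k\ell$ is such a point, $k$ lies within $O(\delta)$ of a resonance of width $O(\delta^2)$. By equidistribution,
\begin{equation}\label{low}
N(c\delta^2)\gtrsim\delta^{-1}{\rm vol}\{\theta\in\mathcal U:s(\theta)<\delta\}.
\end{equation}

Take a cycle $\mathcal C$ with $q$ bonds in a connected subgraph $H$, and split the phases as $\theta=(\theta_{\mathcal C},\vartheta)$. Prescribe values $\psi\in\mathbb R^q$ at the vertices of $\mathcal C$. Solve the wave equation on the other bonds of $H$, with Neumann matching within $H$ at the vertices off $\mathcal C$. Let $M\psi$ list the sums of outward derivatives of this solution at the vertices of $\mathcal C$, and let $Q\psi$ list its values on $\partial H$.

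The matrices $M$ and $Q$ are rational in the $e^{i\vartheta_b}$. A determinant that is nonzero at one complex $\vartheta$ is therefore nonzero for almost all real $\vartheta$. We test at $\vartheta_b=i\beta_b$ with $0<\beta_b\le\infty$. The outward derivative at $v$ along a bond to $v'$ is then
\[
i\,(\psi_v\coth\beta_b-\psi_{v'}/\sinh\beta_b).
\]
The matching equations are strictly diagonally dominant, so they have a unique solution. For finite $\beta_b$, the data $\mathbf 1=(1,\dots,1)^T$ give a solution that is positive at every vertex. Thus $M$ and $Q$ exist, and $Q\mathbf1\ne0$, for almost all real $\vartheta$.

Apply this first to the whole graph at $\theta_{\mathcal C}=0$. A bound state takes a common value at the vertices of $\mathcal C$, and $Q\mathbf 1\neq0$ forces this value to vanish. So the sine wave on $\mathcal C$ is the only bound state, and \eqref{low} applies. Since $s\lesssim|\theta_{\mathcal C}|$, a shortest cycle gives the known bound $N\gtrsim\varepsilon^{(C-1)/2}$ \cite{GSS,CT}.

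Now let $L\le C-1$. Choose $H$ with $|\partial H|=L$ and a cycle $\mathcal C$ in it. We claim that for almost all $\vartheta$ the map
\begin{equation}\label{rank}
\psi\mapsto(\mathbf1^TM\psi,\;Q\psi)\in\mathbb R^{L+1}
\end{equation}
is onto.

No set of fewer than $L$ vertices meets all paths in $H$ from $\mathcal C$ to $\partial H$. Otherwise, add to $\mathcal C$ all bonds at the vertices reachable from it without touching that set. The result would be a connected subgraph with a cycle and fewer than $L$ boundary vertices. By Menger's theorem there are therefore $L$ disjoint paths from $\mathcal C$ to $\partial H$, possibly of length zero, each meeting $\mathcal C$ only at its start.

Put $\beta_b=1$ on these paths and $\beta_b=\infty$ elsewhere. Then $M$ is diagonal, and $Q\psi$ consists of nonzero multiples of the values at the $L$ starting points. Since $q>L$, some vertex $v$ of $\mathcal C$ is not a starting point. It is interior in $H$, so $M_{vv}=i(\deg v-2)\ne0$. This proves the claim.

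Let $(\psi_j,p_j)$ be the initial data on the $j$th bond of $\mathcal C$. They extend to a bound state supported on $H$ if
\begin{equation}\label{cyc}
\begin{gathered}
\psi_{j+1}=\psi_j\cos\theta_j+p_j\sin\theta_j,\qquad Q\psi=0,\\
p_{j+1}+(M\psi)_{j+1}=p_j\cos\theta_j-\psi_j\sin\theta_j .
\end{gathered}
\end{equation}
These are $2q+L$ equations in $2q$ unknowns. At $\theta_{\mathcal C}=0$ their only solutions are the multiples of $(\psi,p)=(0,\mathbf1)$. Nearby we can therefore fix $p_1=1$ and solve $2q-1$ of the equations for the other unknowns. The residuals of the remaining equations form an analytic map $F(\theta)\in\mathbb R^{L+1}$, with $F(0,\vartheta)=0$ and $s\lesssim|F|$.

The derivative $J(\vartheta)=\partial F/\partial\theta_{\mathcal C}$ at $\theta_{\mathcal C}=0$ is onto exactly when the linearization of the full system \eqref{cyc} is. That linearization has the components
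\[
\dot\psi_{j+1}-\dot\psi_j-\dot\theta_j,\qquad Q\dot\psi,\qquad\dot p_{j+1}-\dot p_j+(M\dot\psi)_{j+1}.
\]
The $\dot\theta_j$ adjust the first group freely. The $\dot p_j$ adjust the last group except for its sum. Hence $J$ is onto exactly when \eqref{rank} is. At such a point ${\rm vol}\{|F|<\delta\}\gtrsim\delta^{L+1}$, and \eqref{low} gives $N\gtrsim\varepsilon^{L/2}$. This completes the proof of \eqref{bounds} and \eqref{main}.

\emph{The logarithm:} If every vertex has a lead, then $d=C-1$ and all $\psi_v$ vanish on $\Lambda_0$. Take a unit vector of $\Lambda_0$ within $\delta$ of $\mathcal S_\theta$, and start on its bond of largest amplitude. Since $\sum p=0$, we can leave each vertex on another bond whose amplitude is smaller by at most a constant factor. The walk closes a cycle on which all amplitudes are $\gtrsim1$, and hence all $|\sin\theta_b|\lesssim\delta$. Thus $V(\delta)\lesssim\delta^C$, and \eqref{NV} gives $m=0$.

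For the tetrahedron with leads at the vertices $1$ and $4$ we have $L=d=2$. Let $H$ be the whole graph, $\mathcal C$ the triangle $123$, and $\vartheta_j$ the phase of the bond from $j$ to $4$. Then $Q\psi=(\psi_1,\psi_4)$, and
\[
\psi_4=\frac{\sum_j\psi_j/\sin\vartheta_j}{\sum_j\cot\vartheta_j},\qquad
(M\psi)_j=\frac{\psi_4-\psi_j\cos\vartheta_j}{\sin\vartheta_j}.
\]
Work near $\vartheta_1=\vartheta_2=\vartheta_3=\pi/4$. There $Q\mathbf1\ne0$, so the bound state at $\theta_{\mathcal C}=0$ is unique. The kernel of $Q$ is spanned by $\psi=(0,\sin\vartheta_2,-\sin\vartheta_3)$, for which
\[
\mathbf1^TM\psi=\cos\vartheta_3-\cos\vartheta_2 .
\]
The $3\times3$ matrix $J$ is therefore singular at $\vartheta_2=\vartheta_3$, and $|\det J|\lesssim|\vartheta_2-\vartheta_3|$. Rescaling $\theta_{\mathcal C}$ by $\delta$ and using Fatou's lemma gives
\begin{equation}
\liminf_{\delta\to0}\frac{{\rm vol}\{\theta\in\mathcal U:|F|<\delta\}}{\delta^3}\gtrsim\int\frac{d\vartheta}{|\det J|}=\infty .
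\end{equation}
By \eqref{low}, $N(\varepsilon)/\varepsilon\to\infty$. Hence $m\ge1$ in \eqref{main}, which proves \eqref{tet}. Physically, at $\vartheta_2=\vartheta_3$ there is a way to detune the triangle for which the waves leaking towards vertex $4$ cancel to first order.

Some questions remain open. We have no general formula for $m$. Separating multiple bonds, which the conjecture of Ref.~\cite{GSS} admits, were excluded only in the proof of ($*$), and only for $(C,L)=(2,1)$. For those graphs any order gives $\chi\ge1/2$. Our argument then yields a power law with a possible logarithmic factor and $5/4\le\mu\le3/2$, which falls short of the conjectured $\mu=3/2$. Our upper bound on the intensity tail holds for every incoming wave of unit flux, whereas the lower bound concerns the average over the leads. Dangling bonds and other matching conditions are not treated.

Microwave networks offer a possible test. For a tetrahedron with two ports and one with four, a pure power law predicts a constant ratio of the two intensity tails. In the lossless system this ratio in fact grows at least like $\ln\alpha$, although absorption will limit the range in which the growth can be seen.

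\end{document}
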